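\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[margin=3.55cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{plumbingthm}{Theorem~\ref{thm:plumbing}}
\newtheorem*{ellipticcor}{Corollary~\ref{cor:En}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\title{Slicing knots in $K3$, one sphere at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marengon and Mihajlovi\'c showed that a knot of 4-dimensional clasp number less than $n$ is slice in any 4-manifold containing a plumbing tree of $n$ spheres. In particular, unknotting number at most 21 implies sliceness in $K3$. We give a short proof of their theorem, in both the smooth and the locally flat category. It repeats a single move: Norman's trick, performed with a sphere of the tree itself instead of a parallel copy. Each move removes one double point of a disc and contracts one edge of the tree.
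\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected 4-manifold, and let $X^\circ$ be obtained from it by deleting the interior of a 4-ball. A knot in the resulting boundary 3-sphere is \emph{slice in $X$} if it is the boundary of a disc properly embedded in $X^\circ$. The disc is required to be smooth or locally flat, according to the category. This note gives a short proof of the following result of Marengon and Mihajlovi\'c, and of the general theorem behind it.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]
\label{thm:K3}
If a knot can be unknotted by at most $21$ crossing changes, then it is smoothly slice in the $K3$ surface.
\end{theorem}

Norman and Suzuki \cite{Nor,Suz} proved that all knots are slice in $\sphere^2\times\sphere^2$ and in $\CP\#\overline{\CP}$. Manolescu, Marengon and Piccirillo asked whether the same holds for $K3$, and settled the case of unknotting number at most 2 \cite[Question 6.1 and Corollary 2.8]{MMP}. Unpublished bounds of 4 (Mukherjee) and 9 (Stipsicz and Szab\'o) are reported in \cite{MM}. The recent survey \cite{Man} lists the question as open and quotes the bound 21.

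That bound comes from a configuration of 22 spheres in $K3$, found by Finashin and Mikhalkin \cite{FM}, together with the main theorem of \cite{MM}.

\begin{theorem}[{\cite[Theorem 1.2]{MM}}]
\label{thm:plumbing}
Let $X$ be a smooth (resp.\ topological) 4-manifold containing a plumbing tree of $n$ smooth (resp.\ locally flat) spheres. Then every knot $K$ with $c_4(K)\leq n-1$ (resp.\ $c_4^{\mathrm{top}}(K)\leq n-1$) is smoothly (resp.\ topologically) slice in $X$.
\end{theorem}

Here $c_4$ and $c_4^{\mathrm{top}}$ are the 4-dimensional clasp numbers, recalled in Section~\ref{sec:normal}. Both are bounded above by the unknotting number.

The proof in \cite{MM} removes all double points at once. It introduces locally bipartitioned trees and a link associated with each of them, embeds one such tree in the plumbing, and embeds it again in an immersed disc. It then identifies the links around the two copies, checks that they are mirror images, and joins them by $n$ annuli. Gabbard's equivariant version \cite{Gab} follows the same route.

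We remove the double points one at a time, and need none of these auxiliary trees or links. The move we use is due to Norman \cite{Nor}: a double point of a disc can be removed by tubing into a sphere that meets the disc once. Usually the tube runs into a parallel copy of the sphere, so that the sphere can be used again (see for instance \cite{Sch}), and this calls for a trivial normal bundle. If the tube runs into the sphere itself, the normal bundle plays no role, but the sphere is used up. Our observation is that in a plumbing tree this does no harm: the neighbours of that sphere now meet the disc once each, and can take its place.

As in \cite{MM}, the plumbing trees of Stipsicz and Szab\'o \cite{SSz} give a statement for the elliptic surfaces $E(n)$. The case $E(2)=K3$ contains Theorem~\ref{thm:K3}.

\begin{corollary}[{\cite[Corollary 1.3]{MM}}]
\label{cor:En}
If $n\geq2$ and $c_4(K)\leq 11n-\lceil n/5\rceil$, then $K$ is smoothly slice in $E(n)$.
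\end{corollary}

\begin{remark}
The statements above, and the idea of using each sphere of a plumbing tree once, belong to \cite{MM}. What we offer is the inductive proof. An independent proof of Theorem~\ref{thm:K3} by Mihajlovi\'c is announced in \cite[Section 2]{MM}. It may be contained in his thesis \cite{Mih}, of which we have seen only part of the abstract. We therefore cannot compare that proof with ours, and claim no priority over it.
\end{remark}

\subsection{Organisation}
Section~\ref{sec:outline} describes the argument informally. Section~\ref{sec:technical} fixes the definitions and proves the one lemma we need. Section~\ref{sec:applications} contains the proofs of the results stated above.

\subsection{Conventions}
All 4-manifolds are connected. We treat the two categories together: either everything is smooth, or 4-manifolds are topological and surfaces are locally flat. We write $\ball^k$ for the closed unit ball in $\R^k$.

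\section{Outline of the proof of Theorem \ref{thm:plumbing}}
\label{sec:outline}

Take a disc bounded by $K$ with $m\leq n-1$ double points, and form its connected sum with one of the spheres. The disc now occupies a vertex of the plumbing tree, and we record its double points as $m$ loops at that vertex. Norman's move (Figure~\ref{fig:move}) deletes one loop and contracts one edge at this vertex. The tree has $n-1\geq m$ edges, so the loops run out no later than the edges do. At that point the disc is embedded.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\draw (-0.8,0)--(2.8,0) node[right]{$D$};
\draw (0,-1)--(0,1) node[above]{$D$};
\draw (2,-1)--(2,1) node[above]{$S$};
\fill (0,0) circle (2pt) node[below left]{$p$};
\fill (2,0) circle (2pt) node[below right]{$q$};
\draw[->] (3.9,0)--(4.9,0);
\begin{scope}[xshift=6.3cm]
\draw (-0.8,0)--(2.8,0) node[right]{$D'$};
\draw[rounded corners] (0,1)--(0,0.35)--(2,0.35)--(2,1) node[above]{$D'$};
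\draw[rounded corners] (0,-1)--(0,-0.35)--(2,-0.35)--(2,-1);
\end{scope}
\end{tikzpicture}
\caption{Norman's move, with all dimensions halved. One tube removes both $p$ and $q$, and merges $D$ and $S$ into $D'=D\#S$.}
\label{fig:move}
\end{figure}

\section{Immersed surfaces and their graphs}
\label{sec:technical}

\subsection{Normal immersions}
\label{sec:normal}
A properly immersed compact surface $\Sigma$ in a 4-manifold is \emph{normally immersed} if it is embedded apart from finitely many interior double points, each modelled on $(\R^2\times0)\cup(0\times\R^2)\subset\R^4$. Its \emph{components} are the images of the connected components of its domain. The \emph{clasp number} of a knot $K$ is the least number of double points of a normally immersed disc in $\ball^4$ with boundary $K$. It is written $c_4(K)$ in the smooth category and $c_4^{\mathrm{top}}(K)$ in the topological one. The trace of a sequence of $u$ crossing changes that unknots $K$, capped off, is a smooth such disc with $u$ double points.

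\begin{definition}
The \emph{graph} of $\Sigma$ has a vertex for each component and an edge for each double point, joining the components to which its two sheets belong. Self-intersections of a component are thus loops. A \emph{plumbing tree of spheres} is a normally immersed union of spheres whose graph is a tree.
\end{definition}

We use two foundational facts. In the smooth category they follow from the tubular neighbourhood theorem and the disc theorem. In the topological category they follow from \cite[Section 9.3]{FQ} and the annulus theorem \cite{Qui}, respectively.
\begin{enumerate}
\item[(a)] A surface embedded in a 4-manifold has a normal vector bundle, embedded as a neighbourhood of the surface. It can be chosen to agree, near a closed subset of the surface, with one already given there.
\item[(b)] The connected sum $\ball^4\#X$, formed at interior points, is a copy of $X^\circ$ in which $\partial\ball^4$ is the new boundary sphere.
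\end{enumerate}

\subsection{Norman's move}

\begin{lemma}
\label{lem:move}
Let $\Sigma$ be a normally immersed surface. Let $p$ be a self-intersection of a component $D$, and let $q$ be a point where $D$ meets a different component $S$. Then $D$ and $S$ can be replaced by a single component $D'$, an immersed copy of $D\#S$ with the same boundary as $D\cup S$, so that the resulting surface is normally immersed and its graph is obtained from that of $\Sigma$ by deleting the loop $p$ and contracting the edge $q$.
\end{lemma}

\begin{proof}
In the interior of the domain of $D$, join one of the two preimages of $p$ to the preimage of $q$ by an embedded arc that avoids the finitely many other preimages of double points of $\Sigma$. Thicken the arc to an open disc that still avoids them. The image $F$ of this disc is embedded, and meets the rest of $\Sigma$ only at $p$ and $q$.

Near $p$ and $q$, the model of a double point gives $F$ a normal bundle in which the other sheet is a fibre. Extend it over $F$ by (a). The extension is trivial because $F$ is a disc. Shrinking $F$, and then the fibres, we obtain a chart $U\cong\R^2\times\R^2$ with
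\[
\Sigma\cap U=(\R^2\times0)\ \cup\ (\{p\}\times\R^2)\ \cup\ (\{q\}\times\R^2).
\]
The first two planes belong to $D$ and the third to $S$.

Let $[p,q]$ be the straight segment from $p$ to $q$ in $\R^2$. Replace
\[
\text{the two discs }\ \{p,q\}\times\ball^2
\qquad\text{by the tube }\ [p,q]\times\partial\ball^2,
\]
and round the corners. The tube is embedded and misses $\R^2\times0$. So the double points $p$ and $q$ disappear, none are created, and nothing changes outside a compact subset of $U$. On the domain, we have removed one disc from $D$ and one from $S$ and joined the two new boundary circles by an annulus, which gives $D\#S$. At every other double point, a sheet that belonged to $D$ or $S$ now belongs to $D'$. This is the stated change of the graph.
\end{proof}

\section{Applications}
\label{sec:applications}

\begin{plumbingthm}
Let $X$ be a smooth (resp.\ topological) 4-manifold containing a plumbing tree of $n$ smooth (resp.\ locally flat) spheres. Then every knot $K$ with $c_4(K)\leq n-1$ (resp.\ $c_4^{\mathrm{top}}(K)\leq n-1$) is smoothly (resp.\ topologically) slice in $X$.
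\end{plumbingthm}

\begin{proof}
Let $S_1\cup\dots\cup S_n$ be the plumbing tree, and let $\Delta\subset\ball^4$ be a normally immersed disc with boundary $K$ and $m\leq n-1$ double points. Form the connected sum of the pairs $(\ball^4,\Delta)$ and $(X,S_1\cup\dots\cup S_n)$, at interior points of $\Delta$ and $S_1$ that are not double points. By (b), the result is a normally immersed surface in $X^\circ$ with components $D=\Delta\#S_1$ and $S_2,\dots,S_n$. It has the following property.
\begin{itemize}
\item[$(*_m)$] One component $D$ is a disc with boundary $K$, and the others are spheres. The graph consists of a tree with at least $m$ edges, together with $m$ loops at $D$.
\end{itemize}

Suppose that a surface satisfies $(*_m)$ with $m>0$. The tree is connected and has an edge, so some edge $q$ joins $D$ to a sphere $S$. Apply Lemma~\ref{lem:move} to $q$ and any loop $p$. The new component $D\#S$ is a disc with boundary $K$, and contracting an edge of a tree gives a tree with one edge fewer. Hence the new surface satisfies $(*_{m-1})$.

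After $m$ steps we reach $(*_0)$. The disc component then has no self-intersections, so it is a slice disc for $K$ in $X$.
\end{proof}

The spheres needed for elliptic surfaces are taken from the literature, as they are in \cite{MM}.

\begin{ellipticcor}
If $n\geq2$ and $c_4(K)\leq 11n-\lceil n/5\rceil$, then $K$ is smoothly slice in $E(n)$.
\end{ellipticcor}

\begin{proof}
In \cite[proof of Theorem 1.1]{SSz}, the number $6n$ is written as $a_1+\dots+a_r$ with $a_i\in\{3,4,5\}$ and $r=\lceil 6n/5\rceil$. It is shown there that $E(n)$ has an elliptic fibration with a section whose $i$-th singular fibre has type $I_0^*$, $\widetilde E_6$ or $\widetilde E_8$ according as $a_i=3$, $4$ or $5$. That fibre is a plumbing tree of $2a_i-1$ smooth spheres, and the section meets it transversely in one point. The section and these fibres therefore form a plumbing tree of
\[
1+\sum_{i=1}^r(2a_i-1)=1+12n-r=11n-\lceil n/5\rceil+1
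\]
spheres, and Theorem~\ref{thm:plumbing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
A knot of unknotting number at most 21 has $c_4\leq21$, so this is the case $n=2$ of Corollary~\ref{cor:En}. One may also apply Theorem~\ref{thm:plumbing} directly to the 22 spheres of \cite[Proposition 1]{FM}, which make up three $\widetilde E_6$ fibres and a section.
\end{proof}

\begin{remark}
Lemma~\ref{lem:move} does not require $S$ to be a sphere. If the $S_i$ are closed orientable surfaces, the same induction shows that $K$ bounds an embedded orientable surface in $X^\circ$ of genus at most $\sum_i g(S_i)$. For example, suppose that an embedded sphere with trivial normal bundle meets a closed connected orientable embedded surface $S^*$ transversely in one point. Then $S^*$ and parallel copies of the sphere form arbitrarily large plumbing trees, so every knot bounds a surface of genus at most $g(S^*)$. This is Norman's bound in the form given in \cite[Theorem 1.4]{MM}. It includes the fact that all knots are slice in $\sphere^2\times\sphere^2$ and in $\CP\#\overline{\CP}$.
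\end{remark}

\end{document}
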